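\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algpseudocode}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Hyp}{\mathcal{H}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\lsharp}{L^{\#}}
\newcommand{\Ads}{\mathrm{ADS}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\apart}{\mathrel{\#}}

\begin{document}
\title{A Short Proof of the Query Complexity of $\lsharp$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The $\lsharp$ algorithm of Vaandrager, Garhewal, Rot and Wi{\ss}mann learns a
Mealy machine with $n$ states and $k$ inputs from $\bigO(kn^2+n\log m)$ output
queries and at most $n-1$ counterexamples of length at most $m$. We give a
short, self-contained proof of this theorem for the unmodified algorithm, with
and without adaptive distinguishing sequences. The proof rests on three
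one-line laws of apartness: a pigeonhole principle, co-transitivity and
cancellation. The first replaces the norm of the original analysis, and the
other two together verify counterexample processing. We also bound the length
of the conflicts that the learner finds in its own observations, a step that
the original proof omits.
\end{abstract}

\section{Introduction}

Angluin \cite{Ang87} showed in 1987 that a finite automaton can be identified
in polynomial time by questioning a teacher, who reports the behaviour of the
automaton on chosen words and refutes wrong conjectures by counterexamples.
Rivest and Schapire \cite{RS93} reduced the number of questions to
$\bigO(kn^2+n\log m)$, for $n$ states, $k$ inputs and counterexamples of length
at most $m$. Vaandrager, Garhewal, Rot and Wi{\ss}mann \cite{VGRW22} reached the
same bound with $\lsharp$, an algorithm that keeps only the tree of its
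observations and looks for pairs of nodes that are \emph{apart}, that is,
observed to behave differently.

Their main theorem \cite[Theorem~3.14]{VGRW22} draws on functional simulations,
on a norm with three summands that is checked against each of the four rules of
the algorithm, and on correctness proofs for the subroutines. We prove the same
theorem (Theorem~\ref{thm:main}) directly from three laws of apartness
(Lemma~\ref{lem:laws}). The argument differs in the following ways.
\begin{itemize}
\item \emph{There is no norm.} Every rule application that queries the teacher,
  except the last, is charged to one of $kn$ words. By the pigeonhole law, no
  word is charged more than $n$ times. Enlarging the basis undoes no charge, so
  nothing has to be compensated.
\item \emph{Counterexample processing needs no calculation with outputs.} A
  round of the binary search is one use of co-transitivity followed by one use
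  of cancellation.
\item \emph{There are no simulations.} The observation tree is a set of words,
  and we never need to know that a hypothesis which passes the consistency check
  agrees with the tree.
\item \emph{One measure controls all lengths.} The height of a word above the
  basis is halved by the binary search. It also bounds the conflicts returned by
  the consistency check, and it yields the symbol complexity. Those conflicts do
  not come from the teacher, yet \cite{VGRW22} charges $\bigO(\log m)$ queries
  for each without bounding their length.
\end{itemize}

\paragraph{Related work.}
The algorithm, the theorem and the co-transitivity law are due to
\cite{VGRW22}, and our Lemma~\ref{lem:ads} condenses the argument given there
for adaptive distinguishing sequences. Searching a counterexample by replacing a
prefix with its representative is the idea of Rivest and Schapire \cite{RS93},
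put in abstract form by Isberner and Steffen \cite{IS14}. Our count of $kn$
words with $n$ charges each mirrors the classical count of the entries of an
observation table. Cancellation is the inductive rule for apartness in automata
studied by Geuvers and Jacobs \cite{GJ21}. Laumen, Snel and Vaandrager
\cite{LSV26} call it back propagation, and they use shrinking candidate sets to
prove termination of a related algorithm.

The closest later work is by Wi{\ss}mann \cite{Wis26}, who implements $\lsharp$
in Agda and verifies a total of at most
$(k+1)n(n+1)+(n+1)\lceil\log_2 m\rceil+1$ queries, using a step counter within a
coalgebraic theory of learning games. He also describes the algorithm by words
and their candidates. We have not compared our lemmas with those in the Agda
sources. Kruger, Junges and Rot \cite{KJR24,KJR26} analyse extensions of
$\lsharp$, and Kruger, Garhewal and Vaandrager \cite{KGV23} prove lower bounds
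for it.

Section~\ref{sec:apart} introduces apartness and its laws.
Section~\ref{sec:alg} recalls the algorithm and states the results. All proofs
are in Appendix~\ref{app:proofs}; none of them relies on a cited result.

\section{Observation Trees and Apartness}
\label{sec:apart}

Let $I$ be a set of $k\ge 1$ inputs and $O$ a set of outputs.

\begin{definition}
A \emph{Mealy machine} consists of a finite set $Q$ of states, an initial state
$q_0$, and total maps $\delta\colon Q\times I\to Q$ and
$\lambda\colon Q\times I\to O$, extended to words as usual. States $p,q$ are
\emph{equivalent} if $\lambda(p,w)=\lambda(q,w)$ for all $w\in I^*$, and machines
are equivalent if their initial states are.
\end{definition}

We fix a hidden machine $\M$ with $n$ equivalence classes of states, and write
\[
  \out(u,w)=\lambda(\delta(q_0,u),w)
\]
for its response to $w$ after it has read $u$.

\begin{definition}
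An \emph{observation tree} is a finite, nonempty, prefix-closed set
$T\subseteq I^*$. A word $w$ is a \emph{witness} for $u,v\in T$ if $uw,vw\in T$
and $\out(u,w)\neq\out(v,w)$. If a witness exists, then $u$ and $v$ are
\emph{apart}, written $u\apart v$.
\end{definition}

This is the tree of \cite{VGRW22} with each node named by its access sequence.
The learner has seen $\out(u,w)$ whenever $uw\in T$, so it can decide apartness.
The relation is symmetric and irreflexive, and witnesses remain witnesses when
$T$ grows.

\begin{lemma}
\label{lem:laws}
Apartness obeys the following laws.
\begin{description}
\item[Pigeonhole.] A set of pairwise apart words has at most $n$ elements.
\item[Co-transitivity.] If $w$ witnesses $u\apart v$ and $tw\in T$, then
  $t\apart u$ or $t\apart v$.
\item[Cancellation.] If $uy\apart vy$, then $u\apart v$.
\end{description}
\end{lemma}

\section{Learning Algorithm}
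\label{sec:alg}

The learner has two ways to question the teacher. An \emph{output query} for a
word $w$ reveals $\out(\varepsilon,w)$. An \emph{equivalence query} for a
machine $\Hyp$ is accepted if $\Hyp$ is equivalent to $\M$. Otherwise it is
answered by a \emph{counterexample}, a word on which the two machines produce
different outputs. Let $m\ge1$ bound the length of the counterexamples. Every
queried word and every counterexample is added to $T$, together with its
prefixes and the outputs of $\M$.

The learner also keeps a \emph{basis} $S\subseteq T$, which is prefix-closed and
pairwise apart. Hence $|S|\le n$, and basis words have length at most $n-1$.
Initially $S=T=\{\varepsilon\}$. The \emph{frontier} and the \emph{candidates}
of a word $u\in T$ are
\[
  F=(SI\cap T)\setminus S,
  \qquad
  C(u)=\{s\in S\mid \neg(u\apart s)\}.
\]
A frontier word without candidates is \emph{isolated}.

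\subsection{Hypothesis construction}

\begin{definition}
Suppose that $SI\subseteq T$ and that no frontier word is isolated. A
\emph{hypothesis} $\Hyp$ has state set $S$ and initial state $\varepsilon$. On
input $i$ in state $s$, it outputs $\out(s,i)$ and moves to a chosen element of
$C(si)$. Let $h(\sigma)$ be the state that $\Hyp$ reaches on the word $\sigma$.
We call $\sigma\in T$ a \emph{conflict} if $\sigma\apart h(\sigma)$.
\end{definition}

A basis word is its own only candidate. So $\Hyp$ follows the tree inside $S$,
and
\begin{equation}
\label{eq:h}
  h(s)=s\quad(s\in S),
  \qquad
  h(h(x)\,y)=h(xy)\quad(x,y\in I^*).
\end{equation}
For $u\in F$, the state $h(u)$ is a candidate of $u$ at the moment $\Hyp$ is
built.

\subsection{Main loop of the algorithm}

$\lsharp$ applies the following rules in any order until it returns.
\begin{description}
\item[(R1)] If $u\in F$ is isolated, add $u$ to $S$.
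\item[(R2)] If $u\in SI\setminus T$, query $u$.
\item[(R3)] If $u\in F$ has distinct candidates $r,r'$, pick a witness $w$ for
  $r\apart r'$ and query $uw$.
\item[(R4)] If $SI\subseteq T$ and no frontier word is isolated, build a
  hypothesis $\Hyp$. If the consistency check finds a conflict, call it
  $\sigma$. If not, pose an equivalence query. Return $\Hyp$ if it is accepted,
  and otherwise let $\sigma$ be the shortest prefix of the counterexample that is
  a conflict. Finally, process $\sigma$ by Algorithm~\ref{alg:cex}.
\end{description}
An application of (R4) \emph{fails} if it does not return. We show below
(Lemmas~\ref{lem:prefix} and~\ref{lem:cex}) that it then ends with a frontier
word $u$ such that $u\apart h(u)$. Thus (R2), (R3) and a failing (R4) each
concern one word $u\in SI$, which we call their \emph{target}. Counting by
target gives termination.

\begin{theorem}
\label{thm:count}
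In every run, (R1) is applied at most $n-1$ times, and there are at most $kn^2$
applications of (R2), (R3) and failing (R4) together. Every run ends by
returning a machine equivalent to $\M$.
\end{theorem}

\subsection{Consistency checking}

The consistency check searches $T$ breadth-first and returns the first conflict
it meets, if there is one. It poses no queries, and we use only that its result
is a conflict. When it finds none, the teacher either accepts or supplies one.

\begin{lemma}
\label{lem:prefix}
Once a counterexample has been added to $T$, one of its prefixes is a conflict.
\end{lemma}

\subsection{Counterexample processing}

The \emph{height} $d(\sigma)$ of a word is the number of letters that follow its
longest prefix in $S$. Let $d(T)$ be the largest height in $T$. Since $S$ is
prefix-closed, no prefix of a word is higher than the word itself, and
\begin{equation}
\label{eq:d}
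  d(sz)\le |z|\quad(s\in S),
  \qquad
  d(xz)=d(x)+|z|\quad(x\notin S).
\end{equation}
The words of height $1$ in $T$ are exactly the frontier words.

\begin{algorithm}[h]
\caption{Processing a conflict $\sigma$}
\label{alg:cex}
\begin{algorithmic}
\While{$d(\sigma)\ge 2$}
  \State split $\sigma=xy$ with $|y|=\lfloor d(\sigma)/2\rfloor$
  \State pick a witness $w$ for $\sigma\apart h(\sigma)$ and query $h(x)\,y\,w$
  \State \textbf{if} $x\apart h(x)$ \textbf{then} $\sigma\gets x$
         \textbf{else} $\sigma\gets h(x)\,y$
\EndWhile
\end{algorithmic}
\end{algorithm}

This is Algorithm~3 of \cite{VGRW22}, written as a loop. The cut is made there
at position $\lfloor(|\rho|+|\sigma|)/2\rfloor$, where $\rho$ is the prefix of
$\sigma$ in $F$. This is the same position, as $|\rho|=|\sigma|-d(\sigma)+1$.

\begin{lemma}
\label{lem:cex}
Started on a conflict with $d(T)\le D$, Algorithm~\ref{alg:cex} poses at most
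$\lceil\log_2 D\rceil$ queries, preserves $d(T)\le D$, and ends with a conflict
in $F$.
\end{lemma}

\subsection{Adaptive distinguishing sequences}

The variant $\lsharp_{\Ads}$ may choose the later inputs of an output query in
the light of the earlier outputs. For $U\subseteq T$, put $U_i=Ui\cap T$ and
$U_{i,o}=\{vi\in U_i\mid \out(v,i)=o\}$. The expected reward of \cite{VGRW22} is
\[
  E(U)=\max_{i\,:\,U_i\neq\emptyset}E(U,i),
  \qquad
  E(U,i)=\sum_{o\in O}\frac{|U_{i,o}|}{|U_i|}
  \bigl(|U_i|-|U_{i,o}|+E(U_{i,o})\bigr),
\]
with $\max\emptyset=0$. The recursion ends because $T$ is finite.

The experiment $\Ads(U)$ stops if every $U_i$ is empty. Otherwise it sends an
input $i$ that attains the maximum, reads the output $o$, and continues as
$\Ads(U_{i,o})$. All of this refers to the tree before the query. By
construction, if $U\neq\emptyset$, then the word $z$ that is sent satisfies
$vz\in T$ for some $v\in U$.

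The algorithm $\lsharp_{\Ads}$ queries $u\,\Ads(S)$ in (R2) and $u\,\Ads(C(u))$
in (R3).

\begin{lemma}
\label{lem:ads}
If $U\subseteq T$ contains two apart words, then after the query $u\,\Ads(U)$
the word $u$ is apart from some word of $U$.
\end{lemma}

With this lemma, the proof of Theorem~\ref{thm:count} covers both variants.

\subsection{Complexity}

\begin{definition}
A run is \emph{strategic} if it applies (R4) only when no other rule is enabled.
\end{definition}

To use Lemma~\ref{lem:cex} we need a bound on the height of the tree. A crude
one suffices, since only its logarithm matters.

\begin{lemma}
\label{lem:height}
In every run of $\lsharp$ or $\lsharp_{\Ads}$, we have $d(T)\le m+kn^3$ at all
times.
\end{lemma}

\begin{theorem}
\label{thm:main}
Every strategic run of $\lsharp$ or $\lsharp_{\Ads}$ returns a machine
equivalent to $\M$. It poses at most
\[
  kn^2+(n-1)\lceil\log_2(m+kn^3)\rceil\ \in\ \bigO(kn^2+n\log m)
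\]
output queries, and at most $n-1$ equivalence queries before the accepted one.
\end{theorem}

The figure $n-1$ has the same meaning in \cite{VGRW22}, whose proof counts the
applications of (R4) that do not return. The accepted query cannot be included,
since it is posed even when $n=1$. An $n$-th equivalence query is certain to be
accepted, so a learner who knows $n$ may omit it.

The height also gives the symbol complexity \cite[Theorem~3.15]{VGRW22}.

\begin{theorem}
\label{thm:symbols}
If (R3) picks shortest witnesses, then every output query of $\lsharp$ has
length less than $n+m$. For $n\in\bigO(m)$, a strategic run therefore sends
$\bigO(kmn^2+nm\log m)$ input symbols.
\end{theorem}

\begin{remark}
Shortest witnesses appear in the proof of the symbol bound in \cite{VGRW22},
though not in its statement, and some such convention is necessary. Let $\M$ have
two states, output its current state, and change state on every input. The
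counterexample $aa$ leads to $S=\{\varepsilon,a\}$ with witness $w=a$. Apply (R2)
exhaustively. Then, for each input $j\neq a$ in turn, let (R3) query $jw$ and
$ajw$, and replace $w$ by the new witness $jw$. This strategic run has $n=m=2$,
but it reaches height $\Omega(k)$ and sends $\Omega(k^2)$ symbols.
Theorem~\ref{thm:main} needs no convention on witnesses.
\end{remark}

\section{Conclusions and Future Work}

The query bound of $\lsharp$ comes from two facts. Each of $kn$ words can be a
target at most $n$ times, and each of at most $n-1$ conflicts can be halved until
it lies in the frontier. For plain $\lsharp$, the outputs of the machine enter
the proof only through Lemmas~\ref{lem:laws} and~\ref{lem:prefix}. It would be
interesting to know for which richer automata models these two lemmas have
analogues, since the rest of the argument might then be reused.

\appendix
\section{Omitted Proofs}
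\label{app:proofs}

The proofs of Lemmas~\ref{lem:prefix}, \ref{lem:cex} and~\ref{lem:ads} do not use
Theorem~\ref{thm:count}.

\subsection*{Proof of Lemma~\ref{lem:laws}}

\emph{Pigeonhole:} apart words lead $\M$ to inequivalent states.
\emph{Co-transitivity:} $\out(t,w)$ cannot equal both $\out(u,w)$ and
$\out(v,w)$.
\emph{Cancellation:} if $w$ witnesses $uy\apart vy$, then $yw$ witnesses
$u\apart v$. \qed

\subsection*{Proof of Theorem~\ref{thm:count}}

By the pigeonhole law, the basis grows at most $n-1$ times. All targets lie in
$SI$ for the final basis $S$, so there are at most $kn$ of them.

Fix a target $u$. Rule (R2) puts $u$ into $T$, so it has this target at most
once. Any other application with target $u$ makes $u$ apart from one of its
candidates. For (R3) this is co-transitivity, or Lemma~\ref{lem:ads} in the case
of $\lsharp_{\Ads}$. For a failing (R4), the candidate is $h(u)$, by
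Lemmas~\ref{lem:prefix} and~\ref{lem:cex}. The lost candidates are distinct basis
words, so together with $u$ they are pairwise apart, and there are at most $n-1$
of them. Hence $u$ is a target at most $n$ times.

Every run is therefore finite. It cannot get stuck, because (R4) is enabled when
(R1) and (R2) are not. So it ends with an accepted hypothesis. \qed

\subsection*{Proof of Lemma~\ref{lem:prefix}}

Let $\sigma i$ be the shortest prefix of the counterexample on which $\M$ and
$\Hyp$ disagree. Their last outputs are $\out(\sigma,i)$ and
$\out(h(\sigma),i)$. Both $\sigma i$ and $h(\sigma)\,i\in SI$ lie in $T$, so $i$
witnesses $\sigma\apart h(\sigma)$. \qed

\subsection*{Proof of Lemma~\ref{lem:cex}}

Consider a round that starts with a conflict $\sigma=xy$, and put
$\tau=h(x)\,y$. The query adds $\tau w$ to $T$, so co-transitivity gives
\[
  \tau\apart h(\sigma)\qquad\text{or}\qquad\tau\apart\sigma .
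\]
In the first case $\tau$ is a conflict, since $h(\tau)=h(\sigma)$
by~\eqref{eq:h}. The second case reads $h(x)\,y\apart xy$, so $x$ is a conflict
by cancellation. Thus the word kept for the next round is a conflict.

We have $d(x)=\lceil d(\sigma)/2\rceil$ and
$d(\tau)\le|y|=\lfloor d(\sigma)/2\rfloor$, so there are at most
$\lceil\log_2 D\rceil$ rounds. The final conflict has height at most $1$. It is
not in $S$, where $h$ is the identity, so it is in $F$.

Finally, $x\notin S$ and $xyw\in T$, so \eqref{eq:d} bounds the height of the
query by $d(\tau w)\le|yw|\le d(xyw)\le D$. \qed

\subsection*{Proof of Lemma~\ref{lem:ads}}

Let $U_i\neq\emptyset$, and say that $i$ \emph{splits} $U$ if two of the sets
$U_{i,o}$ are nonempty. By definition, $E(U,i)>0$ if $i$ splits $U$, and
$E(U,i)=E(U_i)$ otherwise.

First, $E(U)>0$, by induction on the length of a witness $iw$ for two words of
$U$. Either $i$ splits $U$, or $w$ is a witness for two words of $U_i$ and
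$E(U_i)>0$. In both cases $E(U)\ge E(U,i)>0$.

Second, $E(U)>0$ implies the claim for every $u$, by induction on the depth of
$\Ads(U)$. As $E(U)>0$, some input $i$ is sent; let $o=\out(u,i)$. If
$U_{i,o}\neq U_i$, then $i$ witnesses $u\apart v$ for some $v\in U$. Otherwise
$E(U_i)=E(U)>0$, and the query continues as $ui\,\Ads(U_i)$. By induction
$ui\apart vi$ for some $v\in U$, and cancellation gives $u\apart v$. \qed

\subsection*{Proof of Lemma~\ref{lem:height}}

Initially $d(T)=0$. Counterexamples have height at most $m$, and neither (R1)
nor Algorithm~\ref{alg:cex} increases $d(T)$. In both variants, a query of (R2)
or (R3) has the form $uz$, where $u\in SI$ and $sz\in T$ already holds for some
$s\in S$. Words of $T$ have length at most $n-1+d(T)$, so
$d(uz)\le 1+|z|\le n+d(T)$. By Theorem~\ref{thm:count}, there are at most $kn^2$
such queries. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

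The run returns a correct machine by Theorem~\ref{thm:count}. When a strategic
run applies (R4), every frontier word has exactly one candidate. If the
application fails, its target loses that candidate and becomes isolated, which
disables (R4) until (R1) has been applied. So (R4) fails at most $n-1$ times.
This bounds the number of rejected equivalence queries.

Each failure costs at most $\lceil\log_2(m+kn^3)\rceil$ output queries, by
Lemmas~\ref{lem:cex} and~\ref{lem:height}. Rules (R2) and (R3) pose at most
$kn^2$ more, by Theorem~\ref{thm:count}. The asymptotic form follows from
$m+kn^3\le m\cdot 2kn^3$ and $n\log_2(2kn^3)\in\bigO(kn^2)$. \qed

\subsection*{Proof of Theorem~\ref{thm:symbols}}

We show the invariant that $d(T)\le m$ and that any two distinct basis words have
a witness shorter than $m$. When (R1) promotes $u\in F$, a witness $w$ for $u$
and a basis word satisfies $1+|w|=d(uw)\le m$. A query of (R2) has height $1$,
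and a query of (R3) has height $1+|w|\le m$ because $w$ is shortest. Rule (R4)
preserves the invariant, since counterexamples have height at most $m$ and
Lemma~\ref{lem:cex} applies with $D=m$.

Hence every word of $T$ has length at most $n-1+m$. Multiplying by the number of
queries in Theorem~\ref{thm:main} gives the symbol bound. \qed

\end{document}
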